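\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sV}{{\tt V}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\nin}{\noindent}

\begin{document}

\title{From Euler elements to null energy conditions}
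\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morinelli and Neeb proved that a geometric modular group satisfying a regularity condition is generated by an Euler element $h$, and that positivity of the energy implies regularity. We prove a converse for nets of von Neumann algebras: regularity always comes from positive energy, even if the symmetry group has no positive energy representations. For every connected Lie group, the representation of the eigenspace $\g_1(h)$ extends canonically to the vector lattice of continuous functions on a sphere, and positive functions have positive generators. This determines the modular data of every bounded intersection of wedge algebras with a common horizon.

We deduce that, for regular wedge-local nets, the Bisognano--Wichmann property is equivalent to the averaged null energy condition in its modular form. It also implies the Markov property of the vacuum and the quantum null energy condition. On de Sitter space, every vacuum net carries a representation of the Minkowski translation group that satisfies the relativistic spectrum condition and acts geometrically on future light cones. No stress-energy tensor, field equation or conformal symmetry is assumed.
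\end{abstract}

\tableofcontents

\section{Introduction}

Much of Algebraic Quantum Field Theory (AQFT) on Minkowski space rests on the spectrum condition. On de Sitter space, and on many other causal homogeneous spaces, no Killing field is everywhere future directed, so there is no Hamiltonian on which to impose it. One then selects the vacuum by the Bisognano--Wichmann (BW) property, which says that the modular group of a wedge algebra is a one-parameter group of symmetries (\cite{BB99,BEM98,MN24}). The purpose of this paper is to show that a spectrum condition is contained in this thermal property.

\smallskip
\nin\textit{Geometric setting}: Let $G$ be a connected Lie group with Lie algebra $\g$. An Euler element $h\in\g$ defines a grading $\g=\g_1(h)\oplus\g_0(h)\oplus\g_{-1}(h)$ by the eigenspaces of $\operatorname{ad}h$, and the subalgebras $\g_{\pm1}(h)$ are abelian. In spacetime examples, $h$ generates the boosts of a wedge region $W$, and the wedges $\exp(x)W$, $x\in\g_1(h)$, have their future horizons on one null hypersurface.

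\smallskip
\nin\textit{AQFT setting}: We are given a unitary representation $U$ of $G$, a fixed vector $\Omega$, and a von Neumann algebra $\cM$ for which $\Omega$ is cyclic and separating. The net $\cM_g=U(g)\cM U(g)^*$ is \emph{regular} if $\Omega$ is cyclic for $\bigcap_{g\in N}\cM_g$ for some identity neighborhood $N$. This holds for every net with the Reeh--Schlieder property. By \cite[\S3]{MN24}, if the modular group of a regular net is $U(\exp th)$ and $\ker U$ is discrete, then $h$ is an Euler element.

\smallskip
We answer three questions. The second and third come from the outlook in \cite[\S6]{MN24}.

\smallskip
\nin\textit{Question 1. Positive energy implies regularity {\rm(\cite[\S4.1]{MN24})}. Is there a converse?}

Within $G$ there is none, since the Lorentz groups have regular nets. But the positive generator always exists outside $G$. For every regular net with the BW property, the representation of $\g_1(h)$ extends to a positive energy representation of $\R\times\g_1(h)$ whose forward cone compresses $\cM$ (Theorem~\ref{thm:hidden}).

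Our main result, the Horizon Theorem~\ref{thm:horizon}, goes further. Let $\bS$ be the unit sphere of $\g_1(h)^*$. There are commuting selfadjoint operators $P_f$, depending linearly on $f\in C(\bS,\R)$, which for linear $f$ generate $U(\exp\g_1(h))$. They are positive for $f\ge0$, and the algebras $\cM_f=e^{iP_f}\cM e^{-iP_f}$ satisfy
\[
\cM_{\max(f,g)}=\cM_f\cap\cM_g,\qquad \cM_{\min(f,g)}=\cM_f\vee\cM_g,\qquad
\log\Delta_{\cM_f}=\log\Delta_\cM+2\pi P_f .
\]
On de Sitter space, $\bS$ is the set of light rays in the cosmological horizon and $f$ describes a cut of the horizon (Theorem~\ref{thm:ds}). The operator $P_f$ plays the role of the averaged null energy $\int f(\xi)\,T_{vv}\,dv\,d\xi$. This integral is only an interpretation: we neither assume nor construct a stress-energy tensor.

\smallskip
\nin\textit{Question 2. Which condition on a net is responsible for the BW property?}

We say that the averaged null energy condition (ANEC) holds if the generators coming from $\g_{\pm1}(h)$ are differences of generators of half-sided translations (Definition~\ref{def:anec}). For regular wedge-local nets this is necessary and sufficient for the BW property, for every connected Lie group (Theorem~\ref{thm:bw}). On de Sitter space, the BW property is thereby equivalent to wedge duality together with a relativistic spectrum condition.

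\smallskip
\nin\textit{Question 3. Do the energy and entropy inequalities of flat spacetime hold on causal homogeneous spaces?}

They hold for every regular net with the BW property. The vacuum is Markovian along the horizon (Corollary~\ref{cor:convex}). For states of finite energy and entropy, the relative entropy is strongly superadditive and satisfies the quantum null energy condition (QNEC) for all positive deformations of all continuous cuts (Theorem~\ref{thm:entropy}).

\smallskip
The formula for the modular Hamiltonian of a null cut comes from the physics literature \cite{Wa12,FLPW16,CTT17}. The closest precedent is the work of Casini, Test\'e and Torroba \cite{CTT17}, who obtain it and the Markov property on null planes of Minkowski space, in one of their approaches from half-sided modular inclusions. There a positive null translation belongs to the symmetry group from the start. Free fields on null planes are treated in \cite{MTW22}. On de Sitter space, Rosso \cite{Ro20} derived the ANEC from a Euclidean perturbative computation with the stress-energy tensor, and \cite{DFG23} treats coherent states of free fields. Single half-sided inclusions on Killing horizons go back to \cite{SV96}. The idea of writing a one-parameter group as a quotient of two commuting half-sided translations comes from Wiesbrock's modular intersections (\cite{Wi97}, see also \cite{Bo00}), which are close to the case $\dim\g_1(h)=1$ of our results.

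What we add is the derivation of the whole structure from regularity and the BW property, for arbitrary groups. The implication from the ANEC to the BW property adapts an argument of \cite{BGL93,GL95}; see \cite{MNO26} for Euler elements in positive energy representations. The entropy inequalities combine the Horizon Theorem with the results and the method of Ceyhan and Faulkner \cite{CF20}.

\smallskip
The paper is organized as follows. Section~\ref{sec:prelim} fixes the axioms and recalls the theorems of Borchers and Wiesbrock. Sections~\ref{sec:positive}, \ref{sec:bw} and \ref{sec:entropy} deal with Questions 1, 2 and 3. Section~\ref{sec:ds} works out the case of de Sitter space, and we end with an outlook.

\medskip
\nin\textbf{Notation}
\begin{itemize}
\item We fix a Hilbert space $\cH$ and a unit vector $\Omega\in\cH$. Representations are strongly continuous.
\item A von Neumann algebra $\cN\subseteq B(\cH)$ is \emph{standard} if $\Omega$ is cyclic and separating for it. We write its modular group multiplicatively: $D_\cN(e^t):=\Delta_\cN^{-it/2\pi}$.
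\item For a unitary $u$ we put $u.\cN:=u\cN u^*$. If $u\Omega=\Omega$, then $D_{u.\cN}(\lambda)=uD_\cN(\lambda)u^*$.
\item Selfadjoint operators $P,Q$ \emph{commute} if their unitary groups do. Then $P+Q$ denotes the generator of $e^{isP}e^{isQ}$.
\item For real functions, $f\vee g=\max(f,g)$, $f\wedge g=\min(f,g)$ and $f^\pm=(\pm f)\vee0$. The space $C(Y)$ consists of real-valued continuous functions.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular nets}

Throughout, $\cM$ is a standard von Neumann algebra with modular objects $(\Delta,J)$, and $D:=D_\cM$. Whenever a group appears, $G$ is a connected Lie group, $U$ is a unitary representation of $G$ on $\cH$ fixing $\Omega$, and $h\in\g$ is such that $\operatorname{ad}h$ is diagonalizable with eigenvalues in $\{-1,0,1\}$. We put $\cM_g:=U(g).\cM$ and consider two conditions from \cite[\S3.2]{MN24}:
\begin{itemize}
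\item[(Mod)] \textbf{Modularity} (the BW property): $D(e^t)=U(\exp th)$ for $t\in\R$.
\item[(Reg)] \textbf{Regularity}: $\Omega$ is cyclic for $\bigcap_{g\in N}\cM_g$ for some identity neighborhood $N\subseteq G$.
\end{itemize}
If both hold and $\ker U$ is discrete, the assumption on $\operatorname{ad}h$ is automatic by the Euler Element Theorem \cite[Thm.~3.1]{MN24}.

\subsection{Half-sided translations}

A selfadjoint operator $P$ is \emph{half-sided} for a standard algebra $\cN$ if
\[ P\ge0,\qquad P\Omega=0,\qquad e^{isP}.\cN\subseteq\cN\quad\text{for }s\ge0. \]

\begin{theorem}[Borchers \cite{Bo92}]\label{thm:borchers}
If $P$ is half-sided for $\cN$, then
\[ D_\cN(\lambda)e^{isP}D_\cN(\lambda)^*=e^{i\lambda sP}\quad\text{and}\quad J_\cN e^{isP}J_\cN=e^{-isP}\qquad\text{for }\lambda>0,\ s\in\R. \]
\end{theorem}

\begin{theorem}[Wiesbrock \cite{Wi93}, Araki--Zsid\'o \cite{AZ05}]\label{thm:wies}
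If $\cN\subseteq\cM$ is standard and $D(\lambda).\cN\subseteq\cN$ for $\lambda\ge1$, then $\cN=e^{iP}.\cM$ for an operator $P$ that is half-sided for $\cM$.
\end{theorem}

\begin{definition}
A unitary representation $T$ of a finite-dimensional real vector space $E$ is \emph{scaled} if it fixes $\Omega$ and
\[ D(\lambda)T(x)D(\lambda)^*=T(\lambda x)\qquad\text{for }x\in E,\ \lambda>0. \]
A selfadjoint operator $P$ is \emph{scaled} if $(e^{isP})_{s\in\R}$ is. We then write $\cM[P]:=e^{iP}.\cM$.
\end{definition}

Operators that are half-sided for $\cM$ are scaled by Theorem~\ref{thm:borchers}. Under (Mod), the representation $T(x)=U(\exp x)$ of $\g_1(h)$ is scaled.

\begin{lemma}\label{lem:basic}
Let $P$ and $Q$ be scaled.
\begin{itemize}
\item[\rm(a)] $D(\lambda).\cM[P]=\cM[\lambda P]$ and $D_{\cM[P]}(\lambda)=e^{i(1-\lambda)P}D(\lambda)$. In particular, $\cM[P]$ determines $P$.
\item[\rm(b)] If $P$ and $Q$ commute, then $\cM[Q]\subseteq\cM[P]$ if and only if $Q-P$ is half-sided for $\cM$.
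\item[\rm(c)] If $Q$ is half-sided for $\cM[P]$, then $P$ and $Q$ commute.
\end{itemize}
\end{lemma}

\begin{proof}
(a) follows from $D(\lambda).\cM=\cM$ and $D_{\cM[P]}(\lambda)=e^{iP}D(\lambda)e^{-iP}$.

(b) Conjugating with $e^{-iP}$, we may assume that $P=0$. Suppose that $\cM[Q]\subseteq\cM$. Applying $D(s)$ gives $\cM[sQ]\subseteq\cM$ for $s>0$. Hence, for $\lambda\ge1$,
\[ D(\lambda).\cM[Q]=e^{iQ}.\cM[(\lambda-1)Q]\subseteq\cM[Q]. \]
By Theorem~\ref{thm:wies}, $\cM[Q]=\cM[R]$ with $R$ half-sided, and $Q=R$ by (a). The converse is trivial.

(c) By Theorem~\ref{thm:borchers}, conjugation with $D_{\cM[P]}(\lambda)$ maps $e^{isQ}$ to $e^{i\lambda sQ}$. So does conjugation with $D(\lambda)$. By (a), $e^{i(1-\lambda)P}$ therefore commutes with $e^{isQ}$ for all $\lambda>0$.
\end{proof}

\section{Regularity comes from positive energy}\label{sec:positive}

In this section $E\ne\{0\}$ is a finite-dimensional real normed space with closed unit ball $B$, and $T$ is a unitary representation of $E$ fixing $\Omega$. We put
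\[ \cM_x:=T(x).\cM\quad\text{for }x\in E,\qquad \cM_A:=\bigcap_{x\in A}\cM_x\quad\text{for }A\subseteq E. \]
We call $T$ \emph{regular} if it is scaled and $\Omega$ is cyclic for $\cM_B$. Since $D(\lambda).\cM_B=\cM_{\lambda B}$, this does not depend on the norm. Thus
\begin{equation}\label{eq:reg}
\text{(Mod) and (Reg) imply that $T(x)=U(\exp x)$ is a regular representation of $E=\g_1(h)$.}
\end{equation}
We first construct one positive generator commuting with $T$, and then a whole lattice of them.

\subsection{The hidden translation}

Let $\tilde E:=\R\times E$. We identify $E$ with $\{0\}\times E$ and put
\[ e:=(1,0),\qquad \tilde E_+:=[0,\infty)\times E,\qquad C:=\{(s,y):\|y\|\le s\}. \]

\begin{theorem}[Hidden Translation Theorem]\label{thm:hidden}
Let $T$ be scaled, and let $(\cN_p)_{p\in\tilde E_+}$ be standard algebras with $\cN_0=\cM$ and
\begin{equation}\label{eq:family}
T(x).\cN_p=\cN_{p+x},\qquad D(\lambda).\cN_p=\cN_{\lambda p},\qquad \cN_{p+v}\subseteq\cN_p
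\end{equation}
for $x\in E$, $\lambda>0$ and $v\in C$. Then $T$ extends uniquely to a scaled representation $\tilde T$ of $\tilde E$ with $\tilde T(p).\cM=\cN_p$ for $p\in\tilde E_+$. For $v\in C$, the generator of $(\tilde T(sv))_{s\in\R}$ is half-sided for $\cM$, and in particular positive. If we put $\cN_p:=\tilde T(p).\cM$ for all $p\in\tilde E$, then
\begin{equation}\label{eq:geom}
D_{\cN_p}(\lambda).\cN_q=\cN_{p+\lambda(q-p)}\qquad\text{for }p,q\in\tilde E,\ \lambda>0.
\end{equation}
\end{theorem}

\begin{proof}
Write $D_p:=D_{\cN_p}$. For $v\in C$ and $\lambda\ge1$ we have $D(\lambda).\cN_v=\cN_{\lambda v}\subseteq\cN_v\subseteq\cM$. Theorem~\ref{thm:wies} provides an operator $R_v$, half-sided for $\cM$, with $\cN_v=\cM[R_v]$. Applying $D(s)$, we get
\begin{equation}\label{eq:ray}
\cN_{sv}=\cM[sR_v]\qquad\text{for }s\ge0.
\end{equation}
The main point is that $R_e$ commutes with $T(E)$.

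\smallskip
\nin\textbf{Step 1: $D_p(\lambda).\cN_{p+w}=\cN_{p+\lambda w}$ for $p\in\tilde E_+$, $w\in C$ and $\lambda>0$.}
We may assume that $w\neq0$. Then the first coordinate of $w$ is positive, so $p=x+sw$ with $x\in E$ and $s\ge0$. Conjugation with $T(x)$ reduces the claim to $x=0$. By \eqref{eq:ray}, we then have $D_p(\lambda)=e^{isR_w}D(\lambda)e^{-isR_w}$, and this unitary maps $\cM[(s+1)R_w]$ to $\cM[(s+\lambda)R_w]$.

\smallskip
\nin\textbf{Step 2: $R_e$ commutes with $R_r$ for every interior point $r$ of $C$.}
By Lemma~\ref{lem:basic}(a) and \eqref{eq:ray},
\[ e^{isR_e}=D_{2se}(1/2)\,D(2)\qquad\text{for }s\ge0. \]
If $q-se\in C$, then Step 1 with $p=2se$ and $w=2(q-se)$ yields
\[ e^{isR_e}.\cN_q=D_{2se}(1/2).\cN_{2q}=\cN_{q+se}. \]
For all sufficiently small $s\ge0$, this applies to $q=r+kse$, $k=0,1,2,\dots$. Iterating, we obtain $e^{isR_e}.\cN_r=\cN_{r+se}\subseteq\cN_r$ for all $s\ge0$. So $R_e$ is half-sided for $\cN_r=\cM[R_r]$, and Lemma~\ref{lem:basic}(c) applies.

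\smallskip
\nin\textbf{Step 3: $R_e$ commutes with $T(E)$.}
Let $x\in E$ and $s>\|x\|$, so that $r:=x+se$ and $r':=x+2se$ are interior points of $C$. Lemma~\ref{lem:basic}(a) and \eqref{eq:ray} give
\[ D(\lambda)=D_{se}(\lambda)D_{2se}(\lambda)^*D_{se}(\lambda). \]
Conjugating with $T(x)$, we find
\[ T((1-\lambda)x)D(\lambda)=D_r(\lambda)D_{r'}(\lambda)^*D_r(\lambda). \]
Now apply Lemma~\ref{lem:basic}(a) to $\cN_r=\cM[R_r]$ and $\cN_{r'}=\cM[R_{r'}]$, with $\lambda=1/2$. This gives
\[ T(x/2)=e^{iR_r/2}\,e^{-iR_{r'}/2}\,e^{iR_r/2}. \]
The right hand side commutes with $R_e$ by Step 2.

\smallskip
Therefore $\tilde T(s,y):=e^{isR_e}T(y)$ is a scaled representation, and $\tilde T(p).\cM=\cN_p$ on $\tilde E_+$ by \eqref{eq:family} and \eqref{eq:ray}. Half-sidedness along $C$ follows from Lemma~\ref{lem:basic}(b). Uniqueness and \eqref{eq:geom} follow from Lemma~\ref{lem:basic}(a).
\end{proof}

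\begin{corollary}[Regularity is equivalent to positive energy]\label{cor:equiv}
The representation $T$ is regular if and only if it extends to a unitary representation of $\tilde E$ whose generators in the directions of $C$ are half-sided for $\cM$. The extension $\tilde T$ can then be chosen with $\tilde T(e).\cM=\cM_B$.
\end{corollary}

\begin{proof}
If $T$ is regular, the algebras $\cN_{(s,y)}:=\cM_{y+sB}$ are standard and satisfy \eqref{eq:family}. Conversely, an extension as in the statement is scaled by Theorem~\ref{thm:borchers}, because $C$ spans $\tilde E$. For $x\in B$ we have $e-x\in C$, so $\cM_B$ contains the standard algebra $\tilde T(e).\cM$.
\end{proof}

Theorem~\ref{thm:hidden} also applies to the local algebras of a net, which may be smaller than the intersections of wedge algebras.

\begin{corollary}\label{cor:net}
Let $\cA$ be an isotone, $U$-covariant net of von Neumann algebras on the open subsets of a $G$-manifold, with $\Omega$ cyclic for $\cA(\cO)$ whenever $\cO\neq\emptyset$. Let $W\ne\emptyset$ be open and $\exp(\R h)$-invariant, and suppose that $\cM=\cA(W)$ is standard and satisfies {\rm(Mod)}. Fix a norm on $E=\g_1(h)$ and put
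\[ W_{(s,y)}:=\Big(\bigcap_{\|x-y\|\le s}\exp(x)W\Big)^\circ . \]
Then Theorem~\ref{thm:hidden} applies to $T(x)=U(\exp x)$ and $\cN_p=\cA(W_p)$.
\end{corollary}

\begin{proof}
We have $\exp(x)W_p=W_{p+x}$, $\exp(th)W_p=W_{e^tp}$, and $W_{p+v}\subseteq W_p$ for $v\in C$. By continuity of the action, $W_{(s,0)}\neq\emptyset$ for small $s$, so all $W_p$ are non-empty. Since $W_{(s,y)}\subseteq\exp(y)W$, the algebras $\cA(W_p)$ are standard.
\end{proof}

\subsection{The Horizon Theorem}

A \emph{commutative space} is a set $L$ of mutually commuting scaled operators that is closed under real linear combinations. We order it by
\[ P\preceq Q\quad:\Longleftrightarrow\quad \cM[Q]\subseteq\cM[P]. \]
By Lemma~\ref{lem:basic}, $L$ is an ordered vector space whose positive cone consists of its elements that are half-sided for $\cM$. An element $u\succeq0$ is an \emph{order unit} if each $P\in L$ satisfies $-cu\preceq P\preceq cu$ for some $c>0$.

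\begin{proposition}\label{prop:lattice}
Every commutative space $L_0$ with an order unit $u$ is contained in a commutative space $L$ that is a Dedekind complete vector lattice with order unit $u$, and in which
\begin{equation}\label{eq:supinf}
\cM\big[\sup_jQ_j\big]=\bigcap_j\cM[Q_j],\qquad \cM\big[\inf_jQ_j\big]=\bigvee_j\cM[Q_j]
\end{equation}
for all non-empty families that are bounded above, respectively below.
\end{proposition}

\begin{proof}
By Zorn's Lemma, there is a maximal commutative space $L\supseteq L_0$ with order unit $u$. Let $(Q_j)$ be a non-empty family in $L$ with $0\preceq Q_j\preceq cu$ for all $j$. Let $\cN$ be either $\bigcap_j\cM[Q_j]$ or $\bigvee_j\cM[Q_j]$. Then
\begin{equation}\label{eq:sandwich}
\cM[cu]\subseteq\cN\subseteq\cM,
\end{equation}
so $\cN$ is standard. For $\lambda\ge1$, the unitary $D(\lambda)$ maps each $\cM[Q_j]$ into itself, hence also $\cN$. Theorem~\ref{thm:wies} shows that $\cN=\cM[R]$ with $R$ half-sided for $\cM$.

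Let $0\preceq Q\in L$ and $s\ge0$. Then $e^{isQ}.\cM[Q_j]=\cM[Q_j+sQ]\subseteq\cM[Q_j]$ for all $j$, so $Q$ is half-sided for $\cN$. By Lemma~\ref{lem:basic}(c), $R$ commutes with $Q$. As $L$ has an order unit, it is spanned by such $Q$. Hence $L+\R R$ is a commutative space, and $u$ is an order unit for it by \eqref{eq:sandwich}. Maximality gives $R\in L$. By definition of the order, $R$ is the supremum, respectively the infimum, of the $Q_j$.

Adding a multiple of $u$, we obtain suprema, infima and \eqref{eq:supinf} for all order bounded families, and in particular for finite ones. A family that is only bounded above can be replaced by the order bounded family $(\sup(Q_j,Q_{j_0}))_j$, for a fixed $j_0$, without changing the intersection. Families bounded below are treated in the same way.
\end{proof}

Let $\bS$ be the unit sphere of $E^*$. We identify $C(\bS)$ with the space of continuous functions on $E^*$ that are positively homogeneous of degree one. For $x\in E$ and a non-empty bounded set $A\subseteq E$ we put
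\[ \hat x(\xi):=\xi(x),\qquad s_A(\xi):=\sup_{x\in A}\xi(x). \]
The support function $s_B$ is the constant function $1$ on $\bS$.

\begin{theorem}[Horizon Theorem]\label{thm:horizon}
Let $T$ be regular. There is a unique linear map $f\mapsto P_f$ from $C(\bS)$ onto a commutative space such that, with $\cM_f:=\cM[P_f]$,
\begin{equation}\label{eq:char}
e^{iP_{\hat x}}=T(x)\quad\text{and}\quad\cM_{f\vee g}=\cM_f\cap\cM_g\qquad\text{for }x\in E,\ f,g\in C(\bS).
\end{equation}
It has the following properties.
\begin{itemize}
\item[\rm(a)] If $f\in C(\bS)$ is the pointwise supremum of a family $(f_j)$ in $C(\bS)$, then $\cM_f=\bigcap_j\cM_{f_j}$. If it is the pointwise infimum, then $\cM_f=\bigvee_j\cM_{f_j}$.
\item[\rm(b)] There is a compact set $\Sigma\subseteq\bS$ such that $\cM_g\subseteq\cM_f$ if and only if $g\ge f$ on $\Sigma$.
\item[\rm(c)] If $p\ge0$, then $P_p$ is half-sided for every $\cM_f$. For each $\psi\in\cD(P_1^{1/2})$ there is a finite positive measure $\mu_\psi$ on $\Sigma$ such that, in the sense of forms,
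\[ \langle\psi,P_f\psi\rangle=\int_\Sigma f\,d\mu_\psi\qquad\text{for }f\in C(\bS). \]
\item[\rm(d)] The modular objects $(\Delta_f,J_f)$ of $\cM_f$ act geometrically:
\[ D_{\cM_f}(\lambda).\cM_g=\cM_{f+\lambda(g-f)},\qquad J_f\cM_gJ_f=(\cM_{2f-g})'. \]
The space $\cD:=\cD(\log\Delta)\cap\cD(P_1)$ is a core for every $\log\Delta_f$, and
\begin{equation}\label{eq:modham}
\log\Delta_f=\log\Delta+2\pi P_f\qquad\text{on }\cD.
\end{equation}
\item[\rm(e)] Let $V$ be a unitary with $V\Omega=\Omega$, $V.\cM=\cM$ and $VT(x)V^*=T(\gamma x)$ for some $\gamma\in\operatorname{GL}(E)$. Then $VP_fV^*=P_{f\circ\gamma^*}$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Part 1: Existence.}
Let $\tilde T$ be the extension from Corollary~\ref{cor:equiv}. Its generators form a commutative space $L_0$. The generator $u$ in the direction $e$ is an order unit, because $e$ is interior to $C$, and $\cM[u]=\cM_B$. Choose $L\supseteq L_0$ as in Proposition~\ref{prop:lattice}.

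A Dedekind complete vector lattice is Archimedean and uniformly complete. By the Kakutani--Krein--Yosida representation theorem (\cite[\S45]{LZ71}), such a lattice with an order unit is isomorphic to $C(Y)$ for a compact space $Y$, with the order unit corresponding to $1$. (If $u=0$, then $L=\{0\}$ and $Y=\emptyset$.) We identify $L$ with $C(Y)$.

The generators of $T$ define a linear map $E\to C(Y)$. It has the form $x\mapsto\hat x\circ\kappa$ for a continuous map $\kappa\colon Y\to E^*$. We define
\[ P_f:=f\circ\kappa\in C(Y)=L. \]
This map is linear and satisfies $e^{iP_{\hat x}}=T(x)$. A pointwise supremum or infimum that is continuous is also the supremum or infimum in $C(Y)$. So \eqref{eq:supinf} gives (a), and in particular \eqref{eq:char}.

By (a), $\cM[P_1]=\bigcap_{x\in B}\cM_x=\cM[u]$, so $P_1=u$. This means that $\Sigma:=\kappa(Y)$ is contained in $\bS$, and (b) follows.

\smallskip
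\nin\textbf{Part 2: Positivity and uniqueness.}
Let $f\mapsto P_f$ be any linear map onto a commutative space that satisfies \eqref{eq:char}. For $p\ge0$ we have $\cM_p=\cM_{p\vee0}\subseteq\cM$. By Lemma~\ref{lem:basic}(b), $P_p$ is half-sided for $\cM$, and by commutativity it is half-sided for each $\cM_f$. Taking $p=\|f\|_\infty\pm f$, we get
\begin{equation}\label{eq:bound}
|P_f|\le\|f\|_\infty P_1
\end{equation}
in the joint functional calculus of $P_f$ and $P_1$. For $\psi\in\cD(P_1^{1/2})$, the map $f\mapsto\langle\psi,P_f\psi\rangle$ is therefore a positive linear functional on $C(\bS)$. For the map of Part 1 it depends only on $f|_\Sigma$, which proves (c).

By \eqref{eq:bound}, $f\mapsto e^{iP_f}$ is strongly continuous. By Lemma~\ref{lem:basic}(a), $P_f$ and $P_g$ determine $P_{f\vee g}$. Hence two maps satisfying \eqref{eq:char} agree on a closed vector sublattice of $C(\bS)$ containing all $\hat x$. This sublattice separates points. It also contains $1=s_B$, which is a uniform limit of finite maxima of functions $\hat x$. By the lattice version of the Stone--Weierstrass Theorem, it is all of $C(\bS)$.

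Uniqueness implies (e), because $f\mapsto V^*P_{f\circ\gamma^*}V$ also satisfies \eqref{eq:char}.

\smallskip
\nin\textbf{Part 3: The modular objects.}
Lemma~\ref{lem:basic}(a) gives
\begin{equation}\label{eq:Df}
D_{\cM_f}(\lambda)=e^{i(1-\lambda)P_f}D(\lambda).
\end{equation}
Theorem~\ref{thm:borchers}, applied to $P_{f^+}$ and $P_{f^-}$, gives $Je^{iP_f}J=e^{-iP_f}$, so that $J_f=e^{2iP_f}J$. The two geometric formulas in (d) follow.

The space $\cD$ is dense, since it contains the smooth vectors for the $ax+b$ group generated by $D$ and $P_1$. It is invariant under $D(\lambda)$, and $\cD\subseteq\cD(P_g)$ by \eqref{eq:bound}. For $\psi\in\cD$, the function
\[ \lambda\mapsto D(\lambda)e^{iP_g}\psi=e^{i\lambda P_g}D(\lambda)\psi \]
is differentiable at $\lambda=1$. Since $P_g$ commutes with $P_1$, it follows that $e^{iP_g}\cD\subseteq\cD$. Differentiating \eqref{eq:Df} at $\lambda=1$ shows that $\cD\subseteq\cD(\log\Delta_f)$ and proves \eqref{eq:modham}. Finally, $\cD$ is a core, because it is dense and invariant under the group \eqref{eq:Df}.
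\end{proof}

In view of \eqref{eq:reg}, we obtain the following description of intersections of wedge algebras.

\begin{corollary}\label{cor:convex}
Assume {\rm(Mod)} and {\rm(Reg)}, and let $A,A'\subseteq\g_1(h)$ be non-empty and bounded.
\begin{itemize}
\item[\rm(a)] $\cM_A=\bigcap_{x\in A}\cM_{\exp x}$ equals $e^{iP_{s_A}}.\cM$. In particular, it is conjugate to $\cM$ by a unitary fixing $\Omega$, and it depends only on the closed convex hull of $A$.
\item[\rm(b)] {\rm(Minkowski additivity)} $\log\Delta_{\cM_{A+A'}}+\log\Delta=\log\Delta_{\cM_A}+\log\Delta_{\cM_{A'}}$ on $\cD$.
\item[\rm(c)] {\rm(Markov property)} The algebras $\cM_{\exp x}$, $x\in\g_1(h)$, generate a distributive lattice, and
\[ \log\Delta_{\cM_f\cap\cM_g}+\log\Delta_{\cM_f\vee\cM_g}=\log\Delta_{\cM_f}+\log\Delta_{\cM_g}\quad\text{on }\cD\qquad\text{for }f,g\in C(\bS). \]
\end{itemize}
\end{corollary}

\begin{proof}
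Combine Theorem~\ref{thm:horizon}(a) and \eqref{eq:modham} with $s_{A+A'}=s_A+s_{A'}$, the identity $(f\vee g)+(f\wedge g)=f+g$, and the distributivity of $C(\bS)$.
\end{proof}

\begin{example}[Second quantization]
Let $\sV$ be the standard subspace associated to $h$ and an (anti-)unitary representation, and let $\cM$ be its Bose second quantization. Let $\mathbf p$ be the $\g_1(h)^*$-valued generator of $\exp\g_1(h)$ on the one-particle space, and put $\sV_f:=e^{if(\mathbf p)}\sV$.

The converse of Borchers' Theorem for standard subspaces (\cite[\S3]{BGL02}) gives $\sV_f\subseteq\sV$ whenever $f(\mathbf p)\ge0$. The spectral projection of the cone $\{f\ge g\}$ commutes with the modular objects of $\sV$. On its range $\sV_f\subseteq\sV_g$, and on its kernel $\sV_g\subseteq\sV_f$. So $\sV_f\cap\sV_g=\sV_{f\vee g}$. Second quantization preserves intersections (\cite{Ar63}), and uniqueness yields
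\[ P_f=d\Gamma(f(\mathbf p)). \]
On $n$-particle vectors this is $f(\mathbf p_1)+\dots+f(\mathbf p_n)$, which in general is not a function of $\mathbf p_1+\dots+\mathbf p_n$. Thus the $P_f$ cannot be obtained from $T$ by functional calculus.
\end{example}

\section{The BW property is equivalent to the ANEC}\label{sec:bw}

In this section we do not assume (Mod). We consider instead the usual requirements on a wedge algebra:
\begin{itemize}
\item[(Inv)] \textbf{Invariance}: $\cM_{\exp y}=\cM$ for $y\in\g_0(h)$.
\item[(Loc)] \textbf{Wedge locality}: $\cM_{g_0}\subseteq\cM'$ for some $g_0\in G$ with $\Ad(g_0)h=-h$.
\end{itemize}
The following condition makes no reference to modular operators.

\begin{definition}\label{def:anec}
The net satisfies the \emph{averaged null energy condition} (ANEC) if, for each $x\in\g_1(h)$, there are commuting operators $P_\pm$, half-sided for $\cM$, with
\[ U(\exp sx)=e^{isP_+}e^{-isP_-}\qquad\text{for }s\in\R, \]
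and if the same holds for each $x\in\g_{-1}(h)$ with $\cM'$ in place of $\cM$.
\end{definition}

Geometrically, $\exp x$ shifts some light rays of the horizon forward and the others backward. The operators $P_\pm$ represent the weighted null energies of these two bundles of rays.

\begin{theorem}\label{thm:bw}
Assume {\rm(Inv)}, {\rm(Loc)} and {\rm(Reg)}. Then {\rm(Mod)} holds if and only if the ANEC holds. In this case $\cM_{g_0}=\cM'$.
\end{theorem}

\begin{proof}
Assume (Mod). For $x\in\g_1(h)$, take $P_\pm:=P_{\hat x^\pm}$ from Theorem~\ref{thm:horizon}. The algebra $\cM'$ satisfies (Mod) with respect to $-h$. It also satisfies (Reg), because
\[ \bigcap_{g\in g_0Ng_0^{-1}}U(g).\cM'\ \supseteq\ U(g_0).\bigcap_{g\in N}\cM_g . \]
So the same argument applies to $\cM'$ and $\g_1(-h)=\g_{-1}(h)$.

Conversely, assume the ANEC. Theorem~\ref{thm:borchers} and $D_{\cM'}(\lambda)=D(\lambda^{-1})$ give
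\[ D(\lambda)U(\exp x)D(\lambda)^*=U(\exp\lambda^{\pm1}x)\qquad\text{for }x\in\g_{\pm1}(h). \]
By (Inv), $D(\lambda)$ commutes with $U(\exp\g_0(h))$. As $G$ is connected,
\[ z(t):=D(e^t)U(\exp(-th)) \]
is a one-parameter group that commutes with $U(G)$ and normalizes $\cM$. Consequently
\[ D(e^t).\cM_{g_0}=U(g_0)z(t)U(\exp(-th)).\cM=\cM_{g_0}. \]
Thus $\cM_{g_0}\subseteq\cM'$ is a standard subalgebra that is invariant under the modular group. By Takesaki's Theorem (\cite{Ta72}), such a subalgebra equals $\cM'$. Comparing modular groups, we get
\[ z(-t)U(\exp(-th))=D_{\cM'}(e^t)=U(g_0)D(e^t)U(g_0)^*=z(t)U(\exp(-th)). \]
Hence $z(2t)=1$ for all $t$, which is (Mod).
\end{proof}

\begin{remark}
(a) The second half of the proof uses the ANEC only on spanning sets of $\g_{\pm1}(h)$. For the Poincar\'e group in spacetime dimension at least $3$, each of these spaces is spanned by a null translation and by null rotations. The spectrum condition takes care of the translations. So a local vacuum net with the Reeh--Schlieder property has the BW property exactly when the null rotations decompose as in Definition~\ref{def:anec}.

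(b) Without (Reg), condition (Mod) does not imply the ANEC. Consider an irreducible representation of the Poincar\'e group of $\R^{1,3}$ with finite non-zero helicity. It has a standard subspace whose modular group is the boost group (\cite[App.~D]{MN24}), and its second quantization satisfies (Mod). By Theorem~\ref{thm:borchers}, the ANEC would force the modular conjugation to implement $x\mapsto-x$ on $\g_{\pm1}(h)$, which generate $\g$. This is impossible, because the representation is of complex type (\cite[\S3.1]{MN24}).
\end{remark}

\section{Entropy inequalities}\label{sec:entropy}

For a unit vector $\psi$ and a standard algebra $\cN$, let $S(\psi\|\Omega)_\cN$ be Araki's relative entropy of the two vector states on $\cN$. It increases with $\cN$. For $P\ge0$ we write $\langle P\rangle_\psi:=\|P^{1/2}\psi\|^2\in[0,\infty]$. We use the following result on a single half-sided translation; see \cite{HL25,Fa26} for later developments.

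\begin{theorem}[{Ceyhan--Faulkner \cite[Lemmas~1, 2, Cor.~1]{CF20}}]\label{thm:cf}
Let $P$ be half-sided for $\cN$. Put $\cN_s:=e^{isP}.\cN$, $S(s):=S(\psi\|\Omega)_{\cN_s}$ and $\bar S(s):=S(\psi\|\Omega)_{\cN_s'}$. Suppose that $\langle P\rangle_\psi$, $S(0)$ and $\bar S(0)$ are finite.
\begin{itemize}
\item[\rm(a)] The functions $S$ and $\bar S$ are finite and Lipschitz on $\R$, and
\[ S(s)-\bar S(s)=S(0)-\bar S(0)-2\pi s\langle P\rangle_\psi. \]
\item[\rm(b)] Let $\psi_t:=u_t'\psi$, where $u_t'\in\cN'$ is the Connes cocycle of $\Omega$ relative to $\psi$ on $\cN'$. These vectors do not depend on $P$. They induce the same state on $\cN$ as $\psi$, and they satisfy $S(\psi_t\|\Omega)_{\cN'}=\bar S(0)$ and $\langle P\rangle_{\psi_t}<\infty$. If $S$ is differentiable at $0$, then
\[ \lim_{t\to\infty}2\pi\langle P\rangle_{\psi_t}=-S'(0). \]
\end{itemize}
\end{theorem}

The Horizon Theorem supplies the commuting translations needed to apply the argument of \cite{CF20} to an arbitrary regular net.

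\begin{theorem}[QNEC for regular nets]\label{thm:entropy}
Assume {\rm(Mod)} and {\rm(Reg)}. Let $\psi$ be a unit vector, and put $S_f:=S(\psi\|\Omega)_{\cM_f}$ and $\bar S_f:=S(\psi\|\Omega)_{\cM_f'}$. Suppose that $\langle P_1\rangle_\psi$, $S_0$ and $\bar S_0$ are finite. Then all $S_f$ and $\bar S_f$ are finite, and the following hold for $f,g,p,q\in C(\bS)$ with $p,q\ge0$:
\begin{itemize}
\item[\rm(a)] $S_f-\bar S_f=S_0-\bar S_0-2\pi\int f\,d\mu_\psi$.
\item[\rm(b)] $S_f-S_g\le2\pi\int(g-f)^+\,d\mu_\psi$.
\item[\rm(c)] $S_{f+p}+S_{f+q}\le S_f+S_{f+p+q}$.
\end{itemize}
In particular, $s\mapsto S_{f+sp}$ is convex {\rm(QNEC)}, and the relative entropy is strongly superadditive:
\[ S(\psi\|\Omega)_{\cM_f}+S(\psi\|\Omega)_{\cM_g}\le S(\psi\|\Omega)_{\cM_f\cap\cM_g}+S(\psi\|\Omega)_{\cM_f\vee\cM_g}. \]
\end{theorem}

\begin{proof}
By \eqref{eq:bound}, $\langle P_p\rangle_\psi<\infty$ for all $p\ge0$. Let $c:=\|f\|_\infty$. Apply Theorem~\ref{thm:cf}(a) first to $(\cM,P_1)$ with $s=-c$, and then to $(\cM_{-c},P_{f+c})$ with $s=1$. This proves finiteness and (a).

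From (a) and $\bar S_{f+p}\ge\bar S_f$ we get $S_f-S_{f+p}\le2\pi\int p\,d\mu_\psi$. For $p=(g-f)^+$ we have $S_{f+p}\le S_g$, which gives (b).

For (c), consider the Lipschitz functions $a(s):=S_{f+sp}$ and $b(s):=S_{f+q+sp}$. Let $s_0$ be a point at which both are differentiable, and put $k:=f+s_0p$. Let $\psi_t$ be the vectors of Theorem~\ref{thm:cf}(b) for $\cN=\cM_k$. Both $P_p$ and $P_q$ are half-sided for $\cM_k$, so both have finite expectation in $\psi_t$.

Theorem~\ref{thm:cf}(a) for $(\cM_k,P_q,\psi_t)$ shows that $\psi_t$ has finite relative entropy on $\cM_{k+q}$ and on its commutant. We may therefore apply it to $(\cM_{k+q},P_p,\psi_t)$. The vectors $\psi_t$ and $\psi$ induce the same state on $\cM_{k+q}\subseteq\cM_k$, and the entropy on the commutants is increasing. Hence
\[ b(s_0)-b(s_0+s)\le2\pi s\langle P_p\rangle_{\psi_t}\qquad\text{for }s\ge0. \]
As $t\to\infty$, the right hand side tends to $-s\,a'(s_0)$. So $a'\le b'$ almost everywhere, and integration over $[0,1]$ gives (c).

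Taking $p=q$ in (c) gives midpoint convexity, and hence convexity by continuity. For the last inequality, apply (c) at $f\wedge g$ with the increments $(f-g)^+$ and $(g-f)^+$.
\end{proof}

\section{A spectrum condition on de Sitter space}\label{sec:ds}

Let $d\ge2$ and $G=\SO_{1,d}(\R)_e$. On $\R^{1,d}$ we use the coordinates $X_\pm=X_1\pm X_0$ and $X_\perp=(X_2,\dots,X_d)$, so that
\[ \dS^d=\{X:\langle X,X\rangle:=X_+X_-+|X_\perp|^2=1\}. \]
The Euler element $h$ generates the boosts $X_\pm\mapsto e^{\pm t}X_\pm$. Its wedge region is the static patch $W=\{X_+>0,\ X_->0\}$, with causal complement $-W$. An element $x\in\g_1(h)\cong\R^{d-1}$ acts by
\[ \exp(x)(X_+,X_-,X_\perp)=(X_+-2x\cdot X_\perp-|x|^2X_-,\ X_-,\ X_\perp+X_-x). \]
We give $\g_1(h)$ the euclidean norm, so that $\bS=\bS^{d-2}$ and $\tilde E=\R^{1,d-1}$ is Minkowski space.

Off the horizon $\{X_-=0\}$ we use the planar coordinates
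\[ z=(\eta,y):=(1/X_-,\ X_\perp/X_-), \]
in which the metric is $(dy^2-d\eta^2)/\eta^2$. Here $\exp(x)$ translates $y$ by $x$, the boost $\exp(th)$ multiplies $z$ by $e^t$, and $\pm W=\{\pm\eta>|y|\}$. The regions of Corollary~\ref{cor:net} are the future light cones in the patch $\eta>0$:
\[ W_z=\{(\eta',y'):\eta'-\eta>|y'-y|\},\qquad z=(\eta,y),\ \eta\ge0. \]
For $\eta<0$, let $W_z:=\{(\eta',y'):\eta'-\eta<-|y'-y|\}$ be the past light cone in the other patch.

We parametrize the horizon by $(v,\xi):=(X_+/2,-X_\perp)\in\R\times\bS$. Then $\exp(x)(v,\xi)=(v+\hat x(\xi),\xi)$. The scalar product of the points $z$ and $(v,\xi)$ is $(v-\xi\cdot y)/\eta$, and two points are causally related when their scalar product is at least $1$. So the light cone of $z$ meets the horizon in the graph of
\[ f_z(\xi):=\eta+\xi\cdot y. \]
For $f\in C(\bS)$, the causal complements of the parts $\{v\le f(\xi)\}$ and $\{v\ge f(\xi)\}$ of the horizon are therefore
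\[ \cO_f^+:=\{z:\eta>0,\ f_z>f\}\qquad\text{and}\qquad \cO_f^-:=\{z:\eta<0,\ f_z<f\}. \]

Let $\cA$ be an isotone, $U$-covariant net on the open subsets of $\dS^d$. Assume that $\Omega$ is cyclic for $\cA(\cO)$ whenever $\cO\ne\emptyset$, and that $\cA(-W)\subseteq\cA(W)'$. Then $\cM:=\cA(W)$ is standard and satisfies (Inv), (Loc) and (Reg), with $g_0$ the rotation by $\pi$ in the $(X_1,X_2)$-plane. We write
\[ \cA^{\max}(\cO):=\bigcap_{gW\supseteq\cO}\cA(gW). \]

\begin{theorem}[Spectrum condition on de Sitter space]\label{thm:ds}
For such a net, the following are equivalent:
\begin{itemize}
\item[\rm(i)] The BW property {\rm(Mod)} holds.
\item[\rm(ii)] $\cA(-W)=\cA(W)'$, and there is a unitary representation $\tilde T$ of $\R^{1,d-1}$, fixing $\Omega$ and with spectrum in the closed forward light cone, such that $\tilde T(0,x)=U(\exp x)$ and
\[ \tilde T(z).\cA(W)=\cA(W_z)\qquad\text{for }z=(\eta,y),\ \eta\ge0. \]
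\end{itemize}
If they hold, then:
\begin{itemize}
\item[\rm(a)] For $\eta\ge0$ and $w\in W_z$, the modular group of $\cA(W_z)$ maps $\cA(W_w)$ to $\cA(W_{z+\lambda(w-z)})$.
\item[\rm(b)] {\rm(Haag duality for horizon cuts)} For every $f\in C(\bS)$,
\[ \cM_f=\bigvee_{z\in\cO_f^+}\cA^{\max}(W_z)\qquad\text{and}\qquad \cM_f'=\bigvee_{z\in\cO_f^-}\cA^{\max}(W_z). \]
\item[\rm(c)] If $d\ge3$ and $U$ is non-trivial, then $\cM_g\subseteq\cM_f$ if and only if $g\ge f$ on $\bS$.
\end{itemize}
\end{theorem}

\begin{proof}
If (i) holds, then Corollary~\ref{cor:net} and Theorem~\ref{thm:bw} give (ii), and \eqref{eq:geom} gives (a).

If (ii) holds, the generators of $\tilde T$ along $C$ are half-sided for $\cM$. Writing $(0,x)=(|x|,x)-(|x|,0)$, we obtain the ANEC for $\g_1(h)$. Conjugation with $U(g_0)$ gives it for $\g_{-1}(h)$, because $\cM_{g_0}=\cM'$. So (i) follows from Theorem~\ref{thm:bw}.

(b) We first determine the wedges containing $W_z$ for $\eta>0$. Every wedge has the form $\{X:\langle X,\ell_1\rangle>0,\ \langle X,\ell_2\rangle>0\}$, with linearly independent null vectors $\ell_1$ (future directed) and $\ell_2$ (past directed). For $W$ itself, $\ell_1=\ell:=(1,1,0,\dots,0)$.

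As $\eta'\to\infty$, the points $X=(\eta',y)$ of $W_z$ satisfy $X/\eta'\to\ell/2$. A wedge containing $W_z$ therefore has $\langle\ell,\ell_1\rangle\ge0$, which forces $\ell_1\in\R_+\ell$. The group $\exp\g_1(h)$ fixes $\ell$ and is transitive on the other null lines. So the wedge is one of the sets $\exp(x)W=\{\eta'>|y'-x|\}$, and this set contains $W_z$ exactly when $|x-y|\le\eta$.

Theorem~\ref{thm:horizon}(a) now gives
\[ \cA^{\max}(W_z)=\bigcap_{|x-y|\le\eta}\cM_{\hat x}=\cM_{f_z}\qquad\text{for }\eta>0. \]
The antipodal map sends $(\eta,y)$ to $(-\eta,y)$. With wedge duality we obtain in the same way
\[ \cA^{\max}(W_z)=\bigcap_{|x-y|\le|\eta|}\cM_{\hat x}'=\cM_{f_z}'\qquad\text{for }\eta<0. \]

Given $\xi_0\in\bS$ and $\varepsilon>0$, the function $\xi\mapsto f(\xi_0)\pm\big(\varepsilon+r(1-\xi\cdot\xi_0)\big)$ equals $f_z$ for some $z\in\cO_f^\pm$ once $r$ is large. Hence, pointwise,
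\[ f=\inf_{z\in\cO_f^+}f_z=\sup_{z\in\cO_f^-}f_z. \]
Another application of Theorem~\ref{thm:horizon}(a) proves (b).

(c) By Theorem~\ref{thm:horizon}(e), $\Sigma$ is invariant under $\SO_{d-1}(\R)$, which is transitive on $\bS$. If $\Sigma$ were empty, $U$ would be trivial on $\exp\g_1(h)$, and hence on $G$, since $\g$ is simple. So $\Sigma=\bS$.
\end{proof}

\begin{remark}
The translation in $\eta$ is a conformal map but not an isometry, and the net is not assumed to be conformally covariant. Nevertheless, by (a), the modular group of a light cone acts on its subcones by dilations, as it does for massless free fields on Minkowski space (\cite{Bu78}). No geometric action on the algebras of bounded regions is claimed. By (b), formula \eqref{eq:modham} and Theorem~\ref{thm:entropy} give the modular Hamiltonians and the QNEC for all continuous cuts of the cosmological horizon.
\end{remark}

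\section{Outlook}

We have treated one horizon at a time. The conjugates $U(g)P_fU(g)^*$ belonging to different horizons need not commute, and we do not know the structure of the group they generate. For semisimple $G$ with finite center, averaging $P_1$ over a maximal compact subgroup gives a positive quadratic form that is a natural candidate for a Hamiltonian. Whether it is densely defined for every regular net is open.

For interacting models with a stress-energy tensor, it remains to identify $P_f$ with the corresponding light ray integral. It would also be interesting to determine the set $\Sigma$ for symmetric spaces of higher rank, where the centralizer of $h$ has several orbits on $\bS$.

\end{document}
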